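\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\rr}{rr}
\DeclareMathOperator{\trdeg}{trdeg}

\title{Hilbert's 17th problem on $p$-adic analytic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the $p$-adic form of Hilbert's 17th problem on all paracompact
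$p$-adic analytic manifolds. Every meromorphic function with values in
$\Z_p$ can be written in terms of Kochen's operator, by a single formula
which depends only on $p$ and on the dimension. The proof rests on a bound
for the $p$-Pythagoras number of fields containing a suitable henselian
subring. This bound applies to $\Q_p(\!(x_1,\dots,x_d)\!)$, where it is the
$p$-adic counterpart of a theorem of Benoist, and to the fraction fields of
affinoid algebras and of complete local rings of mixed characteristic.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{History}
Artin proved that a nonnegative rational function in $d$ real variables is a
sum of squares, and Pfister (\cite{pfister}) that $2^d$ squares are enough.
Choi, Dai, Lam and Reznick (\cite{cdlr}) asked for a similar bound for the
field $\R(\!(x_1,\dots,x_d)\!)$, and Benoist (\cite{benoist}) obtained it.
For analytic functions on non-compact manifolds, such bounds are closely tied
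to the very existence of a representation as a finite sum of squares
(\emph{cf.} \cite{abfr}).

Let $p$ be a prime. Over $\Q_p$, positivity is replaced by integrality, and
squaring by the \emph{Kochen operator}
\[
\gamma(X):=\frac1p\cdot\frac{\wp(X)}{\wp(X)^2-1},
\qquad\text{where }\ \wp(X):=X^p-X .
\]
A valuation $v$ on a field $F$ of characteristic zero is a
\emph{$p$-valuation} if its residue field is $\F_p$ and $v(p)$ is the least
positive value. Let $R_p(F)$ be the intersection of the rings of all
$p$-valuations of $F$, with $R_p(F)=F$ if there are none.

\begin{defn}\label{formula}
A \emph{Kochen formula} is a pair $(P,Q)$ of polynomials in
$\Z_{(p)}[X_1,\dots,X_m]$. It \emph{represents} $f\in F$ if there are
$u_1,\dots,u_m\in F$ for which
\begin{equation}\label{rep}
f=\frac{P(\gamma(u_1),\dots,\gamma(u_m))}{1+p\,Q(\gamma(u_1),\dots,\gamma(u_m))},
\end{equation}
all denominators being non-zero.
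\end{defn}

By the work of Kochen and Roquette (\cite{kochen}, \cite{pr}), every element
of $R_p(F)$ is represented by some Kochen formula, and so is every rational
function over $\Q_p$ with values in $\Z_p$. Aschenbrenner and Srhir
(\cite{as}) proved the corresponding statement for germs of analytic
functions, and also studied restricted power series. In these results the
formula depends on the function.

Anscombe, Dittmann and Fehm (\cite{adf}) introduced the
\emph{$p$-Pythagoras number} $\pi_p(F)$, which measures the size of the
formulas needed for all of $R_p(F)$. They bounded it on number fields, and
then on all algebraic extensions of $\Q$ (\cite{adf2}). They also controlled
its growth in finite extensions, and left open whether it is always finite.

The two real analytic questions above have the following $p$-adic forms.
\begin{enumerate}
\item Is every $\Z_p$-valued meromorphic function on a $p$-adic analytic
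manifold, compact or not, of the form \eqref{rep}?
\item Is $\pi_p$ finite for the fraction fields of the rings of formal and of
convergent power series in $d$ variables over $\Q_p$?
\end{enumerate}
To our knowledge, neither has been answered before. The first does not follow
formally from the local theorem of \cite{as}, as it forces a uniform bound for
germs (Remark~\ref{necessary}). We answer both in the affirmative.

\subsection*{A valuative approach}
The fields in question have infinite transcendence degree over $\Q_p$, so we
measure their size by valuations instead. For a subring $\Lambda$ of $F$, let
$V(F/\Lambda)$ be the set of valuations $v$ of $F$, of any rank and up to
equivalence, with $v\geqslant 0$ on $\Lambda$ and $v(p)>0$.

\begin{defn}\label{class}
For $n\geqslant1$, let $\cH_n$ be the class of fields $F$ of characteristic
zero which contain a subring $\Lambda$ such that
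\begin{enumerate}
\item $(\Lambda,p\Lambda)$ is a henselian pair;
\item every $v\in V(F/\Lambda)$ has rational rank at most $n$.
\end{enumerate}
\end{defn}

The ring $\Lambda$ need not be Noetherian. This matters for
$\Q_p(\!(x_1,\dots,x_d)\!)$, where we take the ring of power series with
constant term in $\Z_p$.

The problem reduces to detecting, by a condition of bounded size, that a field
of $\cH_n$ has no $p$-valuation. The failure of a given $v\in V(F/\Lambda)$
to be a $p$-valuation is seen on one element of $F$, and the same element
works on a neighbourhood of $v$. By compactness and the bound on the rank,
these local elements can be glued to $n$ global ones. In an extension of
bounded degree built from the latter, a smoothness argument and Hensel's lemma
give a non-zero solution of
\begin{equation}\label{ps}
x_1^k+x_2^k+\dots+x_r^k=0,\qquad k=1,2,\dots,D,
\end{equation}
with $r$ polynomial in $D$. In a field with a $p$-valuation, $r$ has to be
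exponential in $D$. This last fact is of the kind discovered by Arkhipov and
Karatsuba (\cite{ak}).

\subsection*{Main statements}
Manifolds are Hausdorff and of pure dimension, and an analytic function is one
given locally by convergent power series. A \emph{meromorphic function} is a
quotient $a/b$ of analytic functions, where $b$ vanishes identically on no
non-empty open set.

\begin{thm}[Theorem \ref{manifold}]\label{A}
For every $d$ there is a Kochen formula $(P,Q)$, depending only on $p$ and
$d$, with the following property. Let $f=a/b$ be a meromorphic function on a
paracompact $\Q_p$-analytic manifold of dimension $d$. Then $f(x)\in\Z_p$
whenever $b(x)\neq0$ if and only if \eqref{rep} holds for some meromorphic
functions $u_1,\dots,u_m$.
\end{thm}

\begin{thm}[Theorem \ref{local}]\label{B}
Let $R$ be a domain of characteristic zero and dimension $d$. Assume that $R$
is either an affinoid $\Q_p$-algebra, or a henselian Noetherian local ring
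whose residue field is of characteristic $p$ or finite over $\Q_p$. If $F$ has
transcendence degree $t<\infty$ over $\Frac R$, then $\pi_p(F)$ is bounded in
terms of $p$ and $d+t$.
\end{thm}

Both are deduced from the following statement.

\begin{thm}[Theorem \ref{main}]\label{C}
For every $n$ there is a Kochen formula, depending only on $p$ and $n$, which
represents exactly the elements of $R_p(F)$ in every field $F\in\cH_n$.
\end{thm}

We do not decide whether $\pi_p$ is finite for all fields. Nor do we treat
rigid analytic functions on non-quasi-compact spaces, such as entire
functions.

\subsection*{Structure of the paper}
Section \ref{s1} collects the results we quote and fixes some constants. The
gluing on the space of valuations is done in Section \ref{s2}, and the system
\eqref{ps} is studied in Section \ref{s3}. In Section \ref{s4} we combine the
two and prove Theorem \ref{C}. Theorems \ref{B} and \ref{A} are proved in
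Sections \ref{s5} and \ref{s6}, respectively.

\section{Preliminaries and Conventions}\label{s1}

\subsection{Preliminaries}
Valuations are written additively. We denote by $\cO_v$, $\fm_v$ and $\rr(v)$
the ring, the maximal ideal and the rational rank of $v$.

\subsubsection{The theorem of Kochen and Roquette}
If $v$ is a $p$-valuation on $F$, then so are its restriction to a subfield
and its extension to the henselization. Moreover, $v(\gamma(u))\geqslant0$ for
every $u\in F$ which is not a pole of $\gamma$.

\begin{thm}[{\cite{kochen}, \cite[\S6]{pr}; see also \cite{as}}]\label{kr}
Let $F$ be a field of characteristic zero. An element of $F$ lies in $R_p(F)$
if and only if some Kochen formula represents it.
\end{thm}

\begin{rem}\label{pyth}
For $g\in\Z_{(p)}[X_1,\dots,X_N]$, let $R_g(F)$ be the set of quotients
$a/(1+pb)$ with $a,b\in g(\gamma(F),\dots,\gamma(F))$ and $1+pb\neq0$. By its
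definition in \cite{adf}, $\pi_p(F)$ is at most $N$ as soon as each element of
$R_p(F)$ is a root of a monic polynomial of degree at most $N$ over some
$R_g(F)$, with $g$ of degree and height at most $N$.

Suppose that $(P,Q)$ represents all of $R_p(F)$ and that $P(0)=Q(0)=0$. Since
$\gamma(0)=0$, we have $R_p(F)=R_g(F)$ for $g=P(X)+Q(X')$, where $X$ and $X'$
are disjoint sets of variables. Thus $\pi_p(F)$ is bounded in terms of $(P,Q)$.
\end{rem}

\subsubsection{Henselian pairs}
We use the following facts about an ideal $I$ of a ring $A$
(\cite[Tags 09XI and 0DYD]{stacks}).
\begin{enumerate}
\item[(H1)] If $(A,I)$ is henselian, then $I$ lies in the Jacobson radical.
Moreover, for a system of $h$ polynomial equations in $h$ unknowns over $A$,
any solution modulo $I$ with invertible Jacobian matrix lifts to $A$.
\item[(H2)] The pair $(A,I)$ is henselian if and only if $I$ lies in the
Jacobson radical and every polynomial $T^m(T-1)+a_mT^m+\dots+a_0$, with
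$m\geqslant 1$ and $a_i\in I$, has a root in $1+I$.
\item[(H3)] For ideals $I\subseteq J$, the pair $(A,J)$ is henselian if and
only if both $(A,I)$ and $(A/I,J/I)$ are.
\end{enumerate}
In particular, if $(\Lambda,p\Lambda)$ is henselian, then $\Lambda$ is a
$\Z_{(p)}$-algebra.

\subsubsection{Spaces of valuations}
Let $\Lambda$ be a subring of a field $F$ of characteristic zero. The map
$v\mapsto\cO_v$ identifies $V(F/\Lambda)$ with a closed subset of
$\{0,1\}^F$. With the induced topology, $V(F/\Lambda)$ is compact, and the
sets $\{v: v(a)\geqslant v(b)\}$ are open and closed.

For $v\in V(F/\Lambda)$ and $a\in F$, set
\[
\nu_v(a):=\sup\{\lambda\in\Q:\lambda\, v(p)\leqslant v(a)\}\in[-\infty,+\infty].
\]
This is a non-decreasing function of $v(a)$, and a continuous function of $v$.
We have $\nu_v(a^{-1})=-\nu_v(a)$ for $a\ne0$, and
$\nu_v(ab)=\nu_v(a)+\nu_v(b)$ unless the two terms are opposite infinities.
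The finite values of $\nu_v$ form a subgroup $\Gamma_v$ of $\R$ containing
$1$. It is a subquotient of the value group of $v$, so
\begin{equation}\label{rank}
\dim_\Q(\Gamma_v\otimes\Q)\leqslant\rr(v).
\end{equation}

We also need Abhyankar's inequalities (\cite{abh}, \cite[\S3.4]{ep}). In an
extension of valued fields of transcendence degree $t$, the increase of the
rational rank and the residual transcendence degree add up to at most $t$.
If $R$ is a Noetherian local domain with residue field $k$, if $F/\Frac R$ has
transcendence degree $t$, and if $w$ is a valuation of $F$ dominating $R$ with
residue field $\kappa(w)$, then
\begin{equation}\label{abh}
\rr(w)+\trdeg(\kappa(w)/k)\leqslant\dim R+t.
\end{equation}

\subsection{Notation and conventions}\label{constants}
We fix $p$ and an integer $n\geqslant1$.
\begin{enumerate}
\item For an integer $M\geqslant2$, set $D:=(2M-1)(p-1)$. Let $q$ be the least
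power of $p$ larger than $D$, and set $r:=q^2(D+1)^{2n}$.
\item As $q\leqslant pD$, the number $r$ grows polynomially with $M$. We fix
$M$ such that $r<p^M$.
\item We fix a prime $\ell>\max(D,p)$, and set
$\Phi(Y):=1+Y+\dots+Y^{\ell-1}$.
\item An element $z$ of a field is \emph{admissible} if
$\wp(z)\notin\{0,1,-1\}$, that is, if $\gamma(z)$ is defined and non-zero.
Only finitely many elements are not admissible.
\end{enumerate}

\section{Gluing over the space of valuations}\label{s2}

In this section, $E$ is a field of characteristic zero, $\Lambda$ is a subring
of $E$, and $V:=V(E/\Lambda)$. If $v$ is a $p$-valuation, then
$|\nu_v(\wp(z))|\geqslant1$ for all $z\in E$. We are interested in elements
which violate this inequality by a fixed margin.

\begin{defn}
An element $z\in E$ is a \emph{witness} at $v\in V$ if
$|\nu_v(\wp(z))|<2/3$.
\end{defn}

\begin{lm}\label{witness}
Let $v\in V$ and $z\in E$.
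\begin{enumerate}
\item If $z$ is a witness at $v$, then $\nu_v(z)>-1/3$, and $z+h$ is a witness
at $v$ whenever $\nu_v(h)\geqslant p$.
\item If $z$ is admissible and $b:=p\gamma(z)$, then
$\max(\nu_v(b),0)=|\nu_v(\wp(z))|$. Moreover, $v(z)\geqslant0$ or
$v(z)\geqslant v(b^{-1})$.
\end{enumerate}
\end{lm}

\begin{proof}
(1) If $v(z)<0$, then $v(\wp(z))=p\,v(z)$, which gives the first claim. The
difference $\wp(z+h)-\wp(z)$ is a $\Z$-linear combination of monomials
$z^ih^j$ with $i\leqslant p-1$ and $j\geqslant1$. Its value under $\nu_v$ is
therefore at least $p-(p-1)/3>2/3$. Hence $v(\wp(z+h))=v(\wp(z))$.

(2) If $v(\wp(z))\neq0$, then $v(b)=|v(\wp(z))|$. If $v(\wp(z))=0$, then
$v(b)\leqslant0$. Finally, if $v(z)<0$, then $v(b^{-1})=p\,v(z)<v(z)$.
\end{proof}

The next proof groups the members of a finite open cover into $n$ families.
This is modelled on a familiar device of dimension theory (\emph{cf.}
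\cite{ostrand}), with the rational rank in the role of the dimension.

\begin{prop}\label{glue}
Assume that every $v\in V$ has rational rank at most $n$, and that none is a
$p$-valuation. Then there are admissible $z_1,\dots,z_n\in E$ such that, at
every $v\in V$, one of them is a witness.
\end{prop}

\begin{proof}
\textbf{Part I: Local witnesses.}
Let $v\in V$. There is $a\in\cO_v$ with
\begin{equation}\label{loc}
0\leqslant 2v(\wp(a))\leqslant v(p).
\end{equation}
Indeed, if the residue field is not $\F_p$, take $a$ with residue outside
$\F_p$. Otherwise there is $a$ with $0<v(a)<v(p)$, and one of $a$ and $p/a$
satisfies \eqref{loc}. Adding a positive power of $p$ to $a$ preserves
\eqref{loc}, so we may take $a$ admissible.

Condition \eqref{loc} is open in $v$. By compactness and Lemma
\ref{witness}(2), there are admissible $a_1,\dots,a_s\in E$ such that the
elements $b_i:=p\gamma(a_i)\in E^\times$ satisfy
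\begin{equation}\label{half}
\min_i\nu_v(b_i)\leqslant1/2\qquad\text{for all }v\in V.
\end{equation}

\noindent\textbf{Part II: An open cover.}
Choose real numbers $c_1,\dots,c_s\in(0,1/6)$ such that $1,c_1,\dots,c_s$ are
linearly independent over $\Q$. Set
\[
\delta_v(i,j):=\nu_v(b_j/b_i)+c_j-c_i\in[-\infty,+\infty].
\]
We have $\delta_v(j,i)=-\delta_v(i,j)$, and the relation
$\delta_v(i,j)\geqslant0$ is a total preorder on $\{1,\dots,s\}$. Let
\[
I_v:=\{i:\delta_v(i,j)\geqslant0\text{ for all }j\}\neq\emptyset
\]
be its set of minimal elements. For $i\in I_v$, we have $\delta_v(i,j)=0$ if
$j\in I_v$, and $\delta_v(i,j)>0$ otherwise.

Fix $i\in I_v$. The group $\Gamma_v$ contains $1$ and the numbers $c_i-c_j$
for $j\in I_v\setminus\{i\}$. These are linearly independent over $\Q$, so
$|I_v|\leqslant n$ by \eqref{rank}. Next, by \eqref{half} there is $j$ with
$\nu_v(b_j)\leqslant1/2$. As $\nu_v(b_i/b_j)\leqslant c_j-c_i<1/6$, we get
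$\nu_v(b_i)<2/3$. By Lemma \ref{witness}(2), $a_i$ is a witness at $v$.

For $\eta>0$ and $I\subseteq\{1,\dots,s\}$ with $1\leqslant|I|\leqslant n$,
let $U_{I,\eta}$ be the set of $v\in V$ such that, for all $i\in I$, the
element $a_i$ is a witness at $v$ and $\delta_v(i,j)>\eta$ for all
$j\notin I$. These sets are open and grow as $\eta$ decreases. We have just
seen that they cover $V$. By compactness, we can fix $\eta$ with
$V=\bigcup_IU_{I,\eta}$.

\smallskip
\noindent\textbf{Part III: Weights.}
Choose an integer $N$ with $(N-1)\eta\geqslant p+2$, and set
\[
e_i:=b_i^N\,p^{\lfloor Nc_i\rfloor},\qquad e_I:=\prod_{i\in I}e_i .
\]
Let $v\in U_{I,\eta}$, $i\in I$ and $j\notin I$. We have
$\nu_v(b_j/b_i)>\eta-(c_j-c_i)$ and
$\lfloor Nc_j\rfloor-\lfloor Nc_i\rfloor>N(c_j-c_i)-1$. Thus
\[
\nu_v(e_j/e_i)>N\eta-1>p+1 .
\]
From $b_j^{-1}e_j/e_i=b_i^{-1}(b_j/b_i)^{N-1}
p^{\lfloor Nc_j\rfloor-\lfloor Nc_i\rfloor}$ and $\nu_v(b_i)<2/3$, we also get
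\[
\nu_v(b_j^{-1}e_j/e_i)>-\tfrac23+(N-1)\eta+(c_j-c_i)-1>p .
\]
By the last claim of Lemma \ref{witness}(2), these two bounds imply
$\nu_v(a_je_j/e_i)>p$.

Now let $J\neq I$ be a subset of $\{1,\dots,s\}$ with $|J|=|I|$. Matching
$J\setminus I$ with $I\setminus J$, we write $e_J/e_I$ as a non-empty product
of quotients $e_j/e_i$ as above. Consequently,
\begin{equation}\label{weights}
\nu_v(e_J/e_I)>p+1,\qquad
\nu_v(a_je_J/e_I)>p\quad\text{for all }j\in I\cup J.
\end{equation}
For $j\in I$, the second bound follows from the first, since
$\nu_v(a_j)>-1/3$.

\smallskip
\noindent\textbf{Part IV: Conclusion.}
For $k=1,\dots,n$, set
\[
z_k:=\Big(\sum_{|J|=k}a_{\min J}\,e_J\Big)\Big/\Big(\sum_{|J|=k}e_J\Big)
\]
if the denominator is non-zero, and $z_k:=0$ otherwise. Let
$v\in U_{I,\eta}$ and $k=|I|$. By \eqref{weights}, $\sum_{|J|=k}e_J/e_I$ is a
unit of $\cO_v$, so the denominator is non-zero. Moreover,
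\[
z_k-a_{\min I}=\Big(\sum_{|J|=k,\ J\neq I}(a_{\min J}-a_{\min I})\frac{e_J}{e_I}\Big)
\Big/\Big(\sum_{|J|=k}\frac{e_J}{e_I}\Big),
\]
so $\nu_v(z_k-a_{\min I})>p$. By Lemma \ref{witness}(1), $z_k$ is a witness at
$v$. By the same lemma, we may add to each $z_k$ a power $p^j$ with
$j\geqslant p$, and so make it admissible.
\end{proof}

A witness produces a large residue field in an explicit finite extension.

\begin{cor}\label{cover}
Let $z_1,\dots,z_n$ be as in Proposition \ref{glue}. Let $y_1,\dots,y_n$ be
elements of an algebraic closure of $E$ such that
\begin{equation}\label{eqy}
p\,\gamma(z_j)^4\,\Phi(y_j)=y_j,\qquad j=1,\dots,n,
\end{equation}
and set $L:=E(y_1,\dots,y_n)$. Then the $y_j$ are non-zero, and for every
$v\in V(L/\Lambda)$, one of them is a unit of $\cO_v$ whose residue has
multiplicative order $\ell$.
\end{cor}

\begin{proof}
Set $t_j:=p\gamma(z_j)^4\neq0$. As $\Phi(0)=1$, we have $y_j\neq0$. Choose $j$
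such that $z_j$ is a witness at $v_{|E}$. By Lemma \ref{witness}(2),
$\nu_v(\gamma(z_j))<-1/3$, so $v(t_j)<0$. The polynomial $\Phi(Y)-Y/t_j$ is
monic over $\cO_v$, vanishes at $y_j$, and reduces to $\Phi$. Hence
$y_j\in\cO_v$, and its residue is a root of $\Phi$ in a field of
characteristic $p\neq\ell$.
\end{proof}

\section{A smoothness criterion for power sums}\label{s3}

We now study the system \eqref{ps}, with $D$ and $r$ as in Section
\ref{constants}. The following is a simple form of the argument of \cite{ak}.

\begin{lm}\label{aniso}
In a field with a $p$-valuation, the system \eqref{ps} has no non-zero
solution.
\end{lm}

\begin{proof}
Let $v$ be the $p$-valuation, so that $\fm_v=p\cO_v$. The polynomial
\[
H(Y):=\sum_{i=M}^{2M-1}\binom{2M-1}{i}Y^i(1-Y)^{2M-1-i}
\]
is divisible by $Y^M$ in $\Z[Y]$, and $1-H(Y)$ is divisible by $(1-Y)^M$.
Hence, modulo $p^M\cO_v$, the element $H(x^{p-1})$ is $1$ for
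$x\in\cO_v^\times$ and $0$ for $x\in\fm_v$.

Suppose that $(x_i)$ is a non-zero solution, scaled so that $\min_iv(x_i)=0$.
As $H(X^{p-1})$ has degree at most $D$ and no constant term,
$\sum_iH(x_i^{p-1})=0$. The number of units among the $x_i$ is therefore a
positive multiple of $p^M$. This contradicts $r<p^M$.
\end{proof}

\begin{thm}\label{lift}
Let $L$ be a field of characteristic zero, and $\Lambda$ a subring such that
$(\Lambda,p\Lambda)$ is henselian. Let $y_1,\dots,y_n\in L^\times$. Assume
that for every $v\in V(L/\Lambda)$, some $y_j$ is a unit of $\cO_v$ whose
residue has multiplicative order $\ell$. Then \eqref{ps} has a non-zero
solution in $L$.
\end{thm}

We start with two lemmas, under the hypotheses of the theorem. For
$a\in\Z^n$, write $y^a:=y_1^{a_1}\cdots y_n^{a_n}$. For $d\geqslant0$, let
$S_d\subseteq L$ be the $\Lambda$-module generated by the $y^a$ with
$a\in\{0,\dots,d\}^n$. Then $S_dS_{d'}=S_{d+d'}$. Set $A:=\{0,\dots,D\}^n$.

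\begin{lm}\label{vandermonde}
For all large $d$, the map
\[
\varphi_d\colon (S_{d+D})^{A}\longrightarrow\bigoplus_{k=1}^DS_{d+kD},\qquad
(w_a)_a\longmapsto\Big(\sum_{a\in A}y^{(k-1)a}w_a\Big)_k,
\]
is surjective.
\end{lm}

\begin{proof}
The graded $\Lambda$-algebra $S:=\bigoplus_{d\geqslant0}S_dT^d\subseteq L[T]$
is generated by finitely many elements of degree one. The scheme
$\mathcal X:=\Proj S$ is integral and projective over $\Lambda$, and its local
rings are subrings of $L$. The $\varphi_d$ are graded pieces of a map
$S(D)^A\to\bigoplus_kS(kD)$. Its cokernel $C$ is a finitely generated graded
$S$-module. It suffices to show that the sheaf $\widetilde C$ is zero. Indeed,
each generator of $C$ is then killed by a power of each generator of $S$, so
$C_d=0$ for large $d$.

Suppose that $\widetilde C\neq0$. Its support is closed, so the image of the
support in $\Spec\Lambda$ contains a maximal ideal. As $p$ lies in the
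Jacobson radical, the support contains a point $\xi$ of residue characteristic
$p$. Let $v$ be a valuation of $L$ dominating $\cO_{\mathcal X,\xi}$. Then
$v\in V(L/\Lambda)$.

Let $\mu$ be the product of those $y_i$ for which $v(y_i)<0$. It has least
valuation among the monomials generating $S_1$. For one of these monomials,
say $\mu'$, the section $\mu'T$ generates $\cO(1)$ at $\xi$. Then $\mu/\mu'$
lies in $\cO_{\mathcal X,\xi}$ and has non-positive valuation, so it is a
unit. Hence $\mu T$ generates $\cO(1)$ at $\xi$. In the resulting
trivializations, our map has the matrix $\big((y^a/\mu^D)^{k-1}\big)_{k,a}$.

Let $y_j$ be a unit of $\cO_v$ with residue of order $\ell$. It is not a
factor of $\mu$, so the monomials $y_j^i\mu^D$ with $0\leqslant i<D$ are among
the $y^a$, $a\in A$. The corresponding $D\times D$ minor is the Vandermonde
determinant $\prod_{0\leqslant i<i'<D}(y_j^{i'}-y_j^i)$. As $\ell>D$, it is a
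unit of $\cO_v$, hence of $\cO_{\mathcal X,\xi}$. Thus $\widetilde C_\xi=0$, a
contradiction.
\end{proof}

Fix $N\geqslant1$ such that $\varphi_{ND}$ is surjective, and set
$e:=(N+1)D$. For $\alpha=(a,b)\in A^2$, set $s_\alpha:=y^{a+Nb}\in S_e$.

\begin{lm}\label{onto}
The map
\[
\psi\colon (S_e)^{A^2}\longrightarrow B:=\bigoplus_{k=1}^DS_{ke},\qquad
(w_\alpha)_\alpha\longmapsto\Big(\sum_\alpha s_\alpha^{k-1}w_\alpha\Big)_k,
\]
is surjective.
\end{lm}

\begin{proof}
Fix $k\in\{1,\dots,D\}$. Since $(k-1)N\leqslant ND$, the intervals
$(k-1)Ni+[0,ND+kD]$ with $0\leqslant i\leqslant D$ cover $[0,ke]$. Applying
this to the exponent of each $y_j$, we obtain
\[
S_{ke}=\sum_{b\in A}y^{(k-1)Nb}\,S_{ND+kD}.
\]
Fix $b\in A$ and $g\in S_{ND+kD}$. By the choice of $N$, there is
$(w_a)\in(S_e)^A$ whose image under $\varphi_{ND}$ is $g$ in place $k$ and
zero elsewhere. Set $w_{(a,b)}:=w_a$, and $w_{(a,b')}:=0$ for $b'\neq b$. The
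image of this family under $\psi$ is $y^{(k-1)Nb}g$ in place $k$ and zero
elsewhere. Such elements generate $B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lift}]
To $w\in(S_e)^{A^2}$ we attach a tuple $x$ as follows. For each
$\alpha\in A^2$, it contains $q^2-1$ copies of $s_\alpha$ and one copy of
$s_\alpha+qw_\alpha$. This tuple is non-zero and has $q^2(D+1)^{2n}=r$
entries. For $1\leqslant k\leqslant D$, the binomial formula gives
\[
\sum_{i=1}^rx_i^k=kq\,\big(\psi(w)_k+p\,G(w)_k\big),
\]
where
\[
G(w)_k:=\frac{q}{pk}\sum_\alpha\Big(s_\alpha^k+
\sum_{j=2}^k\binom kjq^{j-2}s_\alpha^{k-j}w_\alpha^j\Big).
\]
As $k<q$ and $q$ is a power of $p$, we have
$q/(pk)\in\Z_{(p)}\subseteq\Lambda$. Thus $G(w)\in B$, and it remains to solve
$\psi(w)+p\,G(w)=0$.

Let $g_1,\dots,g_h$ generate the $\Lambda$-module $B$. By Lemma \ref{onto}, we
can choose $w^{(i)}$ with $\psi(w^{(i)})=g_i$. Substitute
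$w=\sum_i\lambda_iw^{(i)}$ with $\lambda\in\Lambda^h$. On expanding, $G(w)$
becomes a polynomial in $\lambda$ with coefficients in $B$. Expressing these
coefficients in terms of the $g_i$, we find polynomials $G_1,\dots,G_h$ over
$\Lambda$ such that
\[
\psi(w)+p\,G(w)=\sum_{i=1}^h\big(\lambda_i+p\,G_i(\lambda)\big)g_i
\qquad\text{for all }\lambda\in\Lambda^h.
\]
Modulo $p$, the system $\lambda_i+pG_i(\lambda)=0$, $i=1,\dots,h$, has the
solution $0$, and its Jacobian matrix is the identity. By (H1), it has a
solution in $\Lambda^h$.
\end{proof}

\section{A first-order criterion for integrality}\label{s4}

\begin{defn}\label{certified}
Let $F$ be a field of characteristic zero, with algebraic closure
$\overline F$. We call $f\in F$ \emph{certified} if, for every
$w\in\overline F$ with
\begin{equation}\label{eqw}
\wp(w)^2-f\,\wp(w)-1=0,
\end{equation}
there are admissible $z_1,\dots,z_n\in F(w)$ with the following property: for
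all $y_1,\dots,y_n\in\overline F$ satisfying \eqref{eqy}, the system
\eqref{ps} has a non-zero solution in $F(w,y_1,\dots,y_n)$.
\end{defn}

\begin{rem}\label{fo}
The fields in Definition \ref{certified} have degree at most $2p(\ell-1)^n$
over $F$. An extension of bounded degree with given generators is described by
the structure constants of a basis and the coordinates of the generators, so
one can quantify over such data in the language of rings. Hence being
certified is expressed by a first-order formula, which depends only on $p$
and~$n$.
\end{rem}

\begin{prop}\label{criterion}
Let $F$ be a field of characteristic zero and $f\in F$.
\begin{enumerate}
\item If $f$ is certified, then $f\in R_p(F)$.
\item If $F\in\cH_n$ and $f\in R_p(F)$, then $f$ is certified.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Suppose that $v(f)<0$ for a $p$-valuation $v$, and let
$F^h\subseteq\overline F$ be a henselization. The polynomial
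$\wp(W)-(\wp(W)^2-1)/f$ reduces to $\wp(W)$, of which $0$ is a simple root. So
\eqref{eqw} has a solution $w\in F^h$. Let $z_1,\dots,z_n\in F(w)$ be given by
Definition \ref{certified}. They lie in $F^h$, so $v(p\gamma(z_j)^4)>0$. By
Hensel's lemma, the equations \eqref{eqy} have solutions $y_j\in F^h$. Then
\eqref{ps} has a non-zero solution in $F^h$, contrary to Lemma \ref{aniso}.

(2) Let $\Lambda$ be as in Definition \ref{class}, let $w$ satisfy
\eqref{eqw}, and set $E:=F(w)$. Suppose that $E$ has a $p$-valuation $v$. Then
$v(f)\geqslant0$ and $v(\wp(w))\neq0$. If $v(\wp(w))>0$, the left-hand side of
\eqref{eqw} is a unit. If $v(\wp(w))<0$, it has valuation $2v(\wp(w))$. Both
are absurd, so $E$ has no $p$-valuation.

As $E/F$ is algebraic, every element of $V(E/\Lambda)$ has rational rank at
most $n$. Let $z_1,\dots,z_n\in E$ be given by Proposition \ref{glue}. By
Corollary \ref{cover}, Theorem \ref{lift} applies to $E(y_1,\dots,y_n)$ for
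every solution of \eqref{eqy}. Hence $f$ is certified.
\end{proof}

We now pass from a definable condition to a formula. The relation between
uniform definability of $R_p$ and bounds for $\pi_p$ goes back to \cite{adf}.

\begin{thm}\label{main}
There is a Kochen formula $(P,Q)$ with $P(0)=Q(0)=0$, depending only on $p$
and $n$, which represents exactly the elements of $R_p(F)$ in every
$F\in\cH_n$. In particular, $\pi_p$ is bounded on $\cH_n$.
\end{thm}

\begin{proof}
Add a constant $f$ to the language of rings. Consider the axioms of fields of
characteristic zero, the sentence ``$f$ is certified'' (Remark \ref{fo}), and,
for each Kochen formula, the sentence saying that it does not represent $f$.
By Proposition \ref{criterion}(1) and Theorem \ref{kr}, this theory has no
model. By the compactness theorem, there are finitely many Kochen formulas
$(P_i,Q_i)$ such that every certified element of every field of characteristic
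zero is represented by one of them.

We write these formulas in pairwise disjoint sets of variables. Take a further
variable $Z_i$ for each $i$, and set
\[
P:=\sum_i\big(P_i+P_i(0)(Z_i-1)\big),\qquad
Q:=\sum_i\big(Q_i+Q_i(0)(Z_i-1)\big).
\]
Each summand vanishes when its own variables are all zero.

Let $F\in\cH_n$, with subring $\Lambda$. By (H1), there is $c\in p\Lambda$
with $\wp(c)=p(\wp(c)^2-1)$, and then $\gamma(c)=1$. Let $f\in R_p(F)$. By
Proposition \ref{criterion}(2), some $(P_i,Q_i)$ represents $f$. Keep the
arguments of this representation, substitute $\gamma(c)=1$ for $Z_i$, and
substitute $\gamma(0)=0$ for all remaining variables. This shows that $(P,Q)$
represents $f$. The converse is part of Theorem \ref{kr}, and the last claim
follows from Remark \ref{pyth}.
\end{proof}

\begin{cor}
One existential formula in the language of rings defines $R_p(F)$ in all
$F\in\cH_n$. Such a field has a $p$-valuation if and only if $(P,Q)$ does not
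represent $1/p$.
\end{cor}

\begin{proof}
Being represented by $(P,Q)$ is an existential condition. Moreover,
$1/p\in R_p(F)$ if and only if $F$ has no $p$-valuation.
\end{proof}

\section{The case of henselian local rings}\label{s5}

We give two ways of producing fields in the classes $\cH_n$.

\begin{lm}\label{ex1}
Let $\Lambda$ be a Noetherian domain of characteristic zero and dimension $d$
such that $(\Lambda,p\Lambda)$ is henselian. If $F/\Frac\Lambda$ has
transcendence degree $t$, then $F\in\cH_{d+t}$.
\end{lm}

\begin{proof}
Each $v\in V(F/\Lambda)$ dominates a localization of $\Lambda$ at a prime
ideal, so $\rr(v)\leqslant d+t$ by \eqref{abh}.
\end{proof}

\begin{prop}\label{ex2}
Let $R$ be a henselian Noetherian local domain of dimension $d$ whose residue
field $k$ lies in $\cH_m$. If $F/\Frac R$ has transcendence degree $t$, then
$F\in\cH_{m+d+t}$.
\end{prop}

\begin{proof}
Let $\fm$ be the maximal ideal of $R$. Let $\Lambda_0\subseteq k$ be as in
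Definition \ref{class}, and let $\Lambda\subseteq R$ be its preimage. As
$1+\fm$ is a group contained in $\Lambda$, the ideal $\fm$ lies in the
Jacobson radical of $\Lambda$. The other condition of (H2) involves only
$\fm$, so $(\Lambda,\fm)$ is henselian. Since $p$ is invertible in $R$, we
have $\fm=p\fm\subseteq p\Lambda$. By (H3), $(\Lambda,p\Lambda)$ is henselian.

Let $v\in V(F/\Lambda)$. The subring of $F$ generated by $\cO_v$ and $R$ is
the ring of a coarsening $w$ of $v$. Its elements are finite sums
$\sum o_ir_i$ with $o_i\in\cO_v$ and $r_i\in R$. For $x\in\fm$, we have
$xr_i\in\fm\subseteq p\Lambda\subseteq\fm_v$, so $x\cO_w\subseteq\fm_v$. Thus
$x$ is not a unit of $\cO_w$, which means that $w$ dominates $R$.

The valuation $\bar v$ induced by $v$ on $\kappa(w)$ restricts on $k$ to an
element of $V(k/\Lambda_0)$. Hence
$\rr(\bar v)\leqslant m+\trdeg(\kappa(w)/k)$. By \eqref{abh},
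\[
\rr(v)=\rr(w)+\rr(\bar v)\leqslant m+d+t.\qedhere
\]
\end{proof}

Let $T_d:=\Q_p\langle x_1,\dots,x_d\rangle$ be the Tate algebra. Its subring
$T_d^\circ:=\Z_p\langle x_1,\dots,x_d\rangle$ is a Noetherian domain of
dimension $d+1$. It is $p$-adically complete, hence henselian along $p$.

\begin{thm}\label{local}
Let $R$, $d$, $F$ and $t$ be as in Theorem \ref{B}. Then $F\in\cH_{d+t+1}$.
Consequently, one Kochen formula depending only on $p$ and $d+t$ represents
all of $R_p(F)$, and $\pi_p(F)$ is bounded in terms of $p$ and $d+t$.
\end{thm}

\begin{proof}
If $R$ is affinoid, it is a finite extension of $T_d$ by Noether
normalization, and we apply Lemma \ref{ex1} to $T_d^\circ$. Suppose that $R$
is henselian local with residue field $k$. If $k$ has characteristic $p$, then
$(R,pR)$ is henselian by (H3), and Lemma \ref{ex1} applies to $R$. If $k$ is
finite over $\Q_p$, then $k\in\cH_1$ by Lemma \ref{ex1} for $\Z_p$, and
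Proposition \ref{ex2} applies. We conclude by Theorem \ref{main}.
\end{proof}

The rings of formal and of convergent power series in $d$ variables over
$\Q_p$ are henselian Noetherian local domains of dimension $d$. This answers
question (2) of the introduction.

\section{The case of analytic manifolds}\label{s6}

We first compare integrality at points with integrality at $p$-valuations.
Results of this kind are known (\emph{cf.} \cite{as}). We include the standard
argument by resolution of singularities.

\begin{lm}\label{points}
Let $a,b\in T_d$ with $b\neq0$, and set $f:=a/b$. If $f(x)\in\Z_p$ for all
$x\in\Z_p^d$ with $b(x)\neq0$, then $f\in R_p(\Frac T_d)$.
\end{lm}

\begin{proof}
Suppose that $v$ is a $p$-valuation of $\Frac T_d$ with $v(f)<0$. For
$g\in T_d^\circ$, the element $1+pg^\ell$ is an $\ell$-th power by (H1). If
$v(g)<0$, its valuation is $v(p)+\ell v(g)$, which is not divisible by $\ell$.
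Hence $T_d^\circ\subseteq\cO_v$.

The valuation ring $\cO_w:=\cO_v[1/p]$ therefore contains $T_d$. On its
residue field, $v$ induces a valuation which extends that of $\Q_p$, with
value group $\Z v(p)$ and residue field $\F_p$. As $\Q_p$ is complete,
$\kappa(w)=\Q_p$. Since $v(f)<0$, the place of $w$ sends $f$ into the open set
$\mathbb P^1(\Q_p)\setminus\Z_p$.

The ring $T_d$ is excellent (\cite{kiehl}). By resolution of singularities
(\cite{hironaka}, \cite{temkin}), applied to the blow-up of the ideal $(a,b)$,
there is a projective birational morphism $Y\to\Spec T_d$ with $Y$ regular and
integral, such that $f$ defines a morphism $Y\to\mathbb P^1_{\Q_p}$. The
centre $\xi$ of $w$ on $Y$ is a $\Q_p$-point with $f(\xi)\notin\Z_p$.

The rigid analytic space attached to $Y$ has the same completed local ring at
$\xi$ as $Y$. It is thus smooth at $\xi$, which has a neighbourhood isomorphic
to a polydisc. The function $b$ is non-zero in this completed local ring, so
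there are $\Q_p$-points arbitrarily close to $\xi$ at which $b\neq0$. At such
a point close enough to $\xi$, the value of $f$ is not in $\Z_p$. Its image in
$\Z_p^d$ contradicts the hypothesis.
\end{proof}

\begin{thm}\label{manifold}
Let $(P,Q)$ be the formula of Theorem \ref{main} for $n=d+1$. Let $\Omega$ be
a paracompact $\Q_p$-analytic manifold of dimension $d$, and $f=a/b$ a
meromorphic function on $\Omega$. The following are equivalent:
\begin{enumerate}
\item $f(x)\in\Z_p$ for all $x\in\Omega$ with $b(x)\neq0$;
\item there are meromorphic functions $u_1,\dots,u_m$ on $\Omega$ for which
\eqref{rep} holds, no denominator vanishing identically on a non-empty open
set.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (2). As $\gamma(\Q_p)\subseteq\Z_p$, the function $f$ takes values in
$\Z_p$ on a dense open set. Then (1) follows by continuity.

Assume (1). Cover $\Omega$ by charts isomorphic to $\Z_p^d$ on which $a$ and
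$b$ are given by elements of $T_d$. As $\Omega$ is paracompact, this cover has
a refinement by pairwise disjoint open sets (\cite[\S8]{schneider}). Every
open subset of $\Z_p^d$ is a disjoint union of balls. After rescaling the
balls, we obtain a partition of $\Omega$ into open sets
$\Omega_\iota\cong\Z_p^d$, on each of which $a$ and $b$ are given by elements
$a_\iota,b_\iota\in T_d$ with $b_\iota\neq0$.

By Lemma \ref{points}, $a_\iota/b_\iota\in R_p(\Frac T_d)$, and by Lemma
\ref{ex1}, $\Frac T_d\in\cH_{d+1}$. So $(P,Q)$ represents $a_\iota/b_\iota$,
with arguments $u_{1,\iota},\dots,u_{m,\iota}\in\Frac T_d$. A non-zero element
of $T_d$ vanishes identically on no non-empty open subset of $\Z_p^d$. As the
$\Omega_\iota$ are disjoint and open, the $u_{i,\iota}$ define, for each $i$,
a meromorphic function $u_i$ on $\Omega$. These functions satisfy (2).
\end{proof}

\begin{rem}\label{necessary}
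A uniform local bound is needed even if the formula in (2) is allowed to
depend on $f$. Indeed, enumerate the Kochen formulas. Suppose that for each
$i$ there were a $\Z_p$-valued meromorphic germ $f_i$ in $d$ variables which
none of the first $i$ formulas represents. Place representatives of the $f_i$
on countably many disjoint balls. A formula for the resulting function would
represent every $f_i$, which is impossible. This is the $p$-adic form of the
link studied in \cite{abfr}.
\end{rem}

\end{document}
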